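\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Cs}{\mathrm{C}^{*}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Aff}{\mathrm{Aff}}
\renewcommand{\theenumi}{\roman{enumi}}

\newcounter{item}[section]
\renewcommand{\theitem}{\arabic{section}.\arabic{item}}
\newcommand{\bn}{\par\medskip\refstepcounter{item}\noindent\theitem\ }
\newcommand{\en}{\par}

\newenvironment{ntheorem}{\noindent{\sc Theorem:}\itshape}{\par\smallskip}
\newenvironment{nlemma}{\noindent{\sc Lemma:}\itshape}{\par\smallskip}
\newenvironment{nprop}{\noindent{\sc Proposition:}\itshape}{\par\smallskip}
\newenvironment{ncor}{\noindent{\sc Corollary:}\itshape}{\par\smallskip}
\newenvironment{nproof}{\noindent{\sc Proof:}}{\mbox{}\hfill\rule[-.2ex]{.25em}{1.8ex}\par}

\begin{document}

\title[Classification by embeddings via Gaussian matrices]{{\sc Classification by embeddings\\ via Gaussian matrices}}
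\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
I give a short proof of Winter's classification by embeddings theorem. It passes from factorizations of the identity map of a simple nuclear $\Cs$-algebra, which are accurate only in trace, to tracial approximations of the UHF-stabilization. A Hahn--Banach argument produces a finite family of approximate intertwiners, and one Gaussian sum turns this family into a partial isometry. The range of that partial isometry is the required corner.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Tracial approximation, introduced by Lin in \cite{Lin:TAF} and extended to general building blocks in \cite{EllNiu}, is one of the main routes to the classification of simple, stably finite, nuclear $\Cs$-algebras. It asks for an approximately central projection of large trace which cuts a given finite set approximately into a tractable subalgebra. Such projections are hard to find in examples, whereas maps with prescribed behaviour on traces are often readily available.

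Winter's classification by embeddings theorem \cite[Theorem~2.2]{Win:crossed} bridges this gap. Suppose that $A$ is separable, simple and unital, with finite nuclear dimension. Suppose further that there are approximately multiplicative maps from $A$ to building blocks, and embeddings of the blocks back into $A$, whose compositions almost preserve all traces. Then $A\otimes\Q$ is tracially approximated by the building blocks, where $\Q$ is the universal UHF algebra. Winter applied this to crossed products by free, minimal $\mathbb{Z}^{d}$-actions, and it later became a step in the general classification theorem, see \cite{EGLN}.

The original proof starts from strict comparison in $A$, which rests on the $\mathcal{Z}$-stability theorem of \cite{Win:pure}. It compares order zero maps by cutting up their spectra, and assembles the resulting intertwiners in an iterated sequence algebra. This gives a corner whose size depends on the nuclear dimension. The corner is then enlarged by an exhaustion lemma from \cite{StrWin}, which requires weakly stable building blocks. Castillejos, Evington, Tikuisis and White gave a second proof in the last section of \cite{CETW}, following ideas of Matui and Sato \cite{MatSat}. They need only nuclearity, but they rely on the theory of traces and comparison in relative commutants from \cite{BBSTWW,CETWW}, and so on property (SI) and complemented partitions of unity.

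The proof below also needs only nuclearity, and it has two steps. Write $\theta:A\to A$ for one of the compositions above, and suppose for the moment that it is unital. We first look for elements $x_{1},\ldots,x_{r}\in A$ such that
\[
\textstyle
\sum_{k}x_{k}^{*}x_{k}\approx 1,\qquad \sum_{k}x_{k}x_{k}^{*}\le 1+\eta,
\]
and such that $(ax_{k}-x_{k}\theta(a))_{k}$ is small both as a row and as a column. Since no bound on $r$ is imposed, this is a convex problem, and it can be solved in a von Neumann algebra. We then form $w=\sum_{k}x_{k}\otimes g_{k}$, where the $g_{k}$ are Gaussian matrices with slightly more rows than columns. The norm of such a sum is controlled by the row and the column of its coefficients, whatever the value of $r$. Hence $w$ is an approximate intertwiner. The surplus of rows makes $w$ bounded below, so its polar part is an approximately intertwining isometry. As the matrices are almost square, the range of this isometry has trace close to one.

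Order zero maps, relative commutants and exhaustion therefore play no role. Beyond basic operator algebra theory, the argument uses three results. The first step uses Connes' theorem on hyperfiniteness. The second uses the bounds of Haagerup and Thorbj{\o}rnsen \cite{HT1} on the singular values of Gaussian matrices with exact coefficients. Strict comparison in $A\otimes\Q$ enters in the last line, to pass from small trace to small projection. Both earlier proofs use strict comparison as well. Winter's proof does not invoke the other two results, while the proof in \cite{CETW} depends on both, through \cite{CETWW} and \cite[Theorem~8]{Oza:Dixmier}.

The idea of passing from a family of intertwiners to a single one by a Gaussian sum comes from Haagerup's proof of Connes' theorem \cite{Haa:injective}, where it is carried out in the $2$-norm. The closest $\Cs$-algebraic precedents that I know are due to Ozawa. In \cite{Oza:Dixmier} he combines convexity arguments in the bidual with random matrices to shorten sums of commutators. In \cite{Oza:unitary} he uses row and column estimates, semicircular sums and polar decomposition to obtain F{\o}lner sets of unitaries for the uniform $2$-norm. What is added here is the two-sided intertwining family for a pair of maps, and the use of the lower spectral bound to stay in the operator norm throughout.

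Section~\ref{section1} states the three cited results. The intertwining families are constructed in Section~\ref{section2}, and the theorem is proved in Section~\ref{section3}. Section~\ref{section4} recovers the application to $\mathbb{Z}^{d}$-actions.

\section{TA$\mathcal{S}$ algebras and Gaussian matrices}
\label{section1}

\bn
\label{TAS}
Let $\mathcal{S}$ be a class of unital $\Cs$-algebras, closed under isomorphism. A simple, unital $\Cs$-algebra $D$ is \emph{TA$\mathcal{S}$} if, given a finite set $\mathcal{G}\subset D$, $\epsilon>0$ and a nonzero positive contraction $c\in D$, one can find a projection $p\in D$ and a subalgebra $B\in\mathcal{S}$ with unit $p$ such that
\begin{enumerate}
\item $\|pg-gp\|<\epsilon$ for $g\in\mathcal{G}$,
\item $\dist(pgp,B)<\epsilon$ for $g\in\mathcal{G}$,
\item $1-p$ is Murray--von Neumann equivalent to a projection in $\overline{cDc}$.
\end{enumerate}
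For the class of finite dimensional algebras one says \emph{TAF}.

We write $T(A)$ for the tracial states of $A$ and identify it with $T(A\otimes\Q)$. Condition (iii) will be checked with the following form of strict comparison, which combines \cite[Theorem~5.2]{Ror:UHFII} with \cite{Haa:quasitraces}.

\smallskip
\begin{ntheorem}
Let $A$ be simple, unital and exact, with $T(A)\neq\emptyset$. Let $f$ be a projection and $c$ a positive contraction in a matrix algebra over $A\otimes\Q$. If $\tau(f)<\tau(c)$ for all $\tau\in T(A)$, then $f$ is equivalent to a projection in the hereditary subalgebra generated by $c$.
\end{ntheorem}
\en

\bn
\label{Connes}
For a tracial state $\tau$, let $\pi_{\tau}$ be its GNS representation and put $\|x\|_{2,\tau}=\tau(x^{*}x)^{1/2}$. Nuclear $\Cs$-algebras generate injective von Neumann algebras, so Connes' theorem \cite{Con} gives the following; see also \cite[Chapter~XVI]{Tak}.

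\smallskip
\begin{ntheorem}
Let $A$ be separable, unital and nuclear, and let $\tau\in T(A)$. Then every finite subset of $\pi_{\tau}(A)''$ can be approximated arbitrarily well in $\|\cdot\|_{2,\tau}$ by elements of a finite dimensional unital $^{*}$-subalgebra of $\pi_{\tau}(A)''$.
\end{ntheorem}
\en

\bn
\label{HT}
The next result is \cite[Theorems~4.5 and~8.7]{HT1}; a shorter proof is given in \cite{HT2}. For $n\in\mathbb{N}$, let $g_{1}^{(n)},\ldots,g_{r}^{(n)}$ be random $n\times n$ matrices whose $rn^{2}$ entries are independent centred complex Gaussian variables of variance $1/n$.

\smallskip
\begin{ntheorem}
Let $b_{1},\ldots,b_{r}$ be elements of an exact $\Cs$-algebra $D$, and put $S_{n}=\sum_{k}b_{k}\otimes g_{k}^{(n)}\in D\otimes M_{n}$.
\begin{enumerate}
\item Almost surely, $\limsup_{n}\|S_{n}\|\le\|\sum_{k}b_{k}^{*}b_{k}\|^{1/2}+\|\sum_{k}b_{k}b_{k}^{*}\|^{1/2}$.
\item Suppose that $P\in D$ is a projection with $b_{k}=b_{k}P$ for all $k$, and that $\sum_{k}b_{k}^{*}b_{k}\ge\alpha P$ and $\|\sum_{k}b_{k}b_{k}^{*}\|\le\beta$, where $\alpha>\beta>0$. If $0<\kappa<\sqrt{\alpha}-\sqrt{\beta}$, then almost surely $S_{n}^{*}S_{n}\ge\kappa^{2}P\otimes 1_{n}$ for all large $n$.
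\end{enumerate}
\end{ntheorem}

In \cite{HT1} the $b_{k}$ are operators between two Hilbert spaces, the first of which we take to be the range of $P$, and they are scaled so that $\|\sum_{k}b_{k}b_{k}^{*}\|\le1$. Part (ii) is stated there for $\sum_{k}b_{k}^{*}b_{k}=\alpha P$. To reduce to that case, multiply each $b_{k}$ on the right by the contraction $\alpha^{1/2}(\sum_{j}b_{j}^{*}b_{j})^{-1/2}\in PDP$. This does not increase $\sum_{k}b_{k}b_{k}^{*}$.
\en

\section{From traces to intertwining families}
\label{section2}

\noindent
In this section we solve the convex problem described in the introduction, first in a von Neumann algebra and then in $A$. Let $\varphi,\psi:A\to D$ be positive maps and let $\F\subset A$ be a finite set of self-adjoint contractions. We measure the failure of $x\in D$ to intertwine $\varphi$ and $\psi$ by
\[
\delta_{a}(x):=\varphi(a)x-x\psi(a),\qquad
\Delta(x):=\sum_{a\in\F}\big(\delta_{a}(x)^{*}\delta_{a}(x)+\delta_{a}(x)\delta_{a}(x)^{*}\big).
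\]

\bn
\label{domination}
We begin with a well-known consequence of nuclearity and include its proof. It is a special case of \cite[Theorem~3.3]{Gabe}, and the method is that of \cite[Proposition~4.2]{KirRor}.

\smallskip
\begin{nlemma}
Let $A$ be simple, unital and nuclear, and let $\varphi,\psi:A\to D$ be $^{*}$-homomorphisms into a unital $\Cs$-algebra, with $\varphi$ unital. Then $\psi$ is a point-norm limit of maps $a\mapsto\sum_{k=1}^{r}y_{k}^{*}\varphi(a)y_{k}$ with $r\in\mathbb{N}$ and $y_{k}\in D$.
\end{nlemma}

\begin{nproof}
These maps form a convex cone. If $\psi$ is not in its closure, the Hahn--Banach theorem gives finitely many $a_{j}\in A$ and $f_{j}\in D^{*}$ such that
\[
\textstyle
\mathrm{Re}\sum_{j}f_{j}(y^{*}\varphi(a_{j})y)\ge0\quad(y\in D),\qquad
\mathrm{Re}\sum_{j}f_{j}(\psi(a_{j}))<0.
\]
Write each $f_{j}$ as a linear combination of states. Let $\pi$ be the GNS representation of the sum of all these states, with cyclic vector $\xi$. Then $f_{j}=\langle\pi(\,\cdot\,)c_{j}\xi,\xi\rangle$ for some $c_{j}\in\pi(D)'$. Define $^{*}$-homomorphisms on the algebraic tensor product $A\odot\pi(D)'$ by
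\[
\tilde\varphi(a\otimes c)=\pi(\varphi(a))c,\qquad\tilde\psi(a\otimes c)=\pi(\psi(a))c,
\]
and put $t=\mathrm{Re}\sum_{j}a_{j}\otimes c_{j}$. Our two inequalities say that $\tilde\varphi(t)\ge0$ and $\langle\tilde\psi(t)\xi,\xi\rangle<0$.

The algebra $A$ is algebraically simple with centre $\mathbb{C}$, so every nonzero ideal of $A\odot\pi(D)'$ contains some $1\otimes c\neq0$. Hence $\tilde\varphi$ is injective and defines a $\Cs$-norm. By nuclearity this is the maximal norm. It follows that $t\ge0$ in $A\otimes_{\max}\pi(D)'$, and so $\tilde\psi(t)\ge0$, a contradiction.
\end{nproof}
\en

\bn
\label{vN}
The finite case of the next lemma is the usual uniqueness argument for hyperfinite algebras, as in \cite[Proposition~2.1]{CGNN}.

\smallskip
\begin{nlemma}
Let $A$ be separable, simple, unital and nuclear. Let $M$ be a von Neumann algebra with largest finite central projection $z$. Let $\varphi,\psi:A\to M$ be $^{*}$-homomorphisms, with $\varphi$ unital, such that $\tau\varphi=\tau\psi$ for all normal tracial states $\tau$ on $M$.

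Then, for any $\F$ as above, $(\psi(1),z,0)$ is a weak$^{*}$ limit of finite sums of triples
\[
(x^{*}x,\;xx^{*},\;\Delta(x)),\qquad x\in M\psi(1).
\]
\end{nlemma}

\begin{nproof}
We may treat $zM$ and $(1-z)M$ separately.

Suppose first that $M$ is finite, so that $\psi(1)=z=1$. Fix $\eta>0$ and a normal tracial state $\tau$, whose support is a central projection $s$. The maps $s\varphi$ and $s\psi$ extend to normal unital embeddings $\bar\varphi,\bar\psi$ of $\pi_{\tau\varphi}(A)''$ into $sM$, and these still agree on all normal traces. By Theorem~\ref{Connes}, choose a finite dimensional unital subalgebra $C$ of $\pi_{\tau\varphi}(A)''$ which approximates $\pi_{\tau\varphi}(\F)$ within $\eta$ in $2$-norm. The two images of any projection in $C$ have the same centre valued trace, and so they are equivalent. Hence there is a unitary $u\in M$ with $\bar\varphi(b)u=u\bar\psi(b)$ for $b\in C$, and therefore
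\[
\|\delta_{a}(u)\|_{2,\tau}\le2\eta,\qquad a\in\F.
\]
The normal tracial states form a convex set, and their $2$-norms determine the $^{*}$-strong topology on bounded sets. Varying $\tau$ and $\eta$ thus gives a net of unitaries for which $(u^{*}u,uu^{*},\Delta(u))\to(1,1,0)$.

Now suppose that $M$ is properly infinite, so that $z=0$. Choose isometries $s_{1},s_{2},\ldots\in M$ with orthogonal ranges, and fix $\eta>0$. By Lemma~\ref{domination} there are $y_{1},\ldots,y_{r}\in M$ such that
\[
\textstyle
\big\|\sum_{k}y_{k}^{*}\varphi(b)y_{k}-\sum_{j}s_{j}\psi(b)s_{j}^{*}\big\|\le\eta,
\qquad b\in\{1,a,a^{2}\},\ a\in\F,
\]
where the second sum converges strongly. Put $x_{k,j}=y_{k}s_{j}\psi(1)$. For every $j$, the map $\Phi_{j}(b)=\sum_{k}x_{k,j}^{*}\varphi(b)x_{k,j}$ is within $\eta$ of $\psi$ on the same elements $b$. In particular $\|\sum_{k}x_{k,j}^{*}x_{k,j}-\psi(1)\|\le\eta$, and
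\[
\textstyle
\sum_{k}\delta_{a}(x_{k,j})^{*}\delta_{a}(x_{k,j})
=\Phi_{j}(a^{2})-\Phi_{j}(a)\psi(a)-\psi(a)\Phi_{j}(a)+\psi(a)\Phi_{j}(1)\psi(a)
\]
has norm at most $4\eta$.

As $j\to\infty$ we have $s_{j}^{*}\to0$ strongly, and so $x_{k,j}^{*}\to0$ and $\delta_{a}(x_{k,j})^{*}\to0$ strongly. Thus $\sum_{k}x_{k,j}x_{k,j}^{*}$ and $\sum_{k}\delta_{a}(x_{k,j})\delta_{a}(x_{k,j})^{*}$ tend to zero weak$^{*}$. The sums over $k$ of the triples associated to the $x_{k,j}$ therefore have a weak$^{*}$ cluster point within $(1+4|\F|)\eta$ of $(\psi(1),0,0)$ in norm. Since $\eta$ was arbitrary, we are done.
\end{nproof}
\en

\bn
\label{family}
\begin{nprop}
Let $A$ be separable, simple, unital and nuclear, with $T(A)\neq\emptyset$. Let $q_{i}\in A$ be projections and let $\theta_{i}:A\to q_{i}Aq_{i}$ be completely positive contractive (c.p.c.) maps such that, for $a,b\in A$,
\[
\|\theta_{i}(ab)-\theta_{i}(a)\theta_{i}(b)\|\to0,\quad
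\|\theta_{i}(1)-q_{i}\|\to0,\quad
\sup_{\tau\in T(A)}|\tau(\theta_{i}(a)-a)|\to0.
\]
Let $\F\subset A$ be a finite set of self-adjoint contractions, let $\eta>0$, and write $\Delta_{i}$ for the function $\Delta$ associated to $\mathrm{id}_{A}$ and $\theta_{i}$.

Then, for every large $i$, there are $r\in\mathbb{N}$ and $x_{1},\ldots,x_{r}\in Aq_{i}$ with
\begin{equation}
\label{three}
\textstyle
\|\sum_{k}x_{k}^{*}x_{k}-q_{i}\|\le\eta,\qquad
\|\sum_{k}x_{k}x_{k}^{*}\|\le1+\eta,\qquad
\|\sum_{k}\Delta_{i}(x_{k})\|\le\eta.
\end{equation}
\end{nprop}

\begin{nproof}
If not, we may pass to a subsequence and assume that no $i$ admits such a family. In $A_{\mathrm{sa}}^{3}$, with the maximum norm, consider the convex cone generated by the triples $(x^{*}x,xx^{*},\Delta_{i}(x))$ with $x\in Aq_{i}$ and $(0,b,0)$ with $b\ge0$. Its distance from $(q_{i},1,0)$ is at least $\eta$. The Hahn--Banach theorem gives self-adjoint contractive functionals $f_{i},g_{i},h_{i}$ on $A$, with $g_{i}\ge0$, such that
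\begin{equation}
\label{sep}
f_{i}(x^{*}x)+g_{i}(xx^{*})+h_{i}(\Delta_{i}(x))\ge0,\qquad f_{i}(q_{i})+g_{i}(1)\le-\eta
\end{equation}
for $x\in Aq_{i}$. Extend the functionals normally to $A^{**}$. By Kaplansky's density theorem, \eqref{sep} then holds for $x\in A^{**}q_{i}$.

Put $D=\ell^{\infty}(A^{**})/c_{0}(A^{**})$. Let $\varphi:A\to D$ be the embedding as constant sequences, and let $\psi:A\to D$ be the $^{*}$-homomorphism induced by the $\theta_{i}$. Note that $\psi(1)$ is represented by $(q_{i})_{i}$. Taking limits of $f_{i},g_{i},h_{i}$ along a free ultrafilter, we obtain functionals $f,g,h$ on $D$, with $g\ge0$ and
\begin{equation}
\label{seplimit}
f(x^{*}x)+g(xx^{*})+h(\Delta(x))\ge0,\qquad f(\psi(1))+g(1)\le-\eta
\end{equation}
for $x\in D\psi(1)$. Again by Kaplansky's theorem, this holds for $x\in D^{**}\psi(1)$.

We claim that $\tau\varphi=\tau\psi$ for every $\tau\in T(D)$; this is the reason for using $A^{**}$ in the definition of $D$. Let $E$ be the centre valued trace of the finite summand of $A^{**}$, extended by zero to the properly infinite summand. Composing $E$ with any character of the centre of the finite summand gives a tracial state on $A$. Hence $\|E(\theta_{i}(a)-a)\|\to0$ for $a\in A$. Now view $\tau$ as a tracial state on the von Neumann algebra $\ell^{\infty}(A^{**})$ which vanishes on null sequences. It is zero on the properly infinite summand. On the finite summand it factors through the centre valued trace, by Dixmier's approximation theorem. Thus
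\[
\tau(\psi(a)-\varphi(a))=\tau\big((E(\theta_{i}(a)-a))_{i}\big)=0,
\]
as claimed.

Lemma~\ref{vN} therefore applies to $M=D^{**}$. Together with \eqref{seplimit} it yields
\[
0\le f(\psi(1))+g(z)\le f(\psi(1))+g(1)\le-\eta,
\]
which is absurd.
\end{nproof}
\en

\section{From intertwining families to tracial approximations}
\label{section3}

\noindent
We now replace the family of Proposition~\ref{family} by a single partial isometry, at the cost of an arbitrarily small fraction of the trace.

\bn
\label{isometry}
\begin{nprop}
Let $A$, $q_{i}$, $\theta_{i}$ and $\F$ be as in Proposition~\ref{family}, and let $\epsilon>0$ and $2\le m\in\mathbb{N}$.

Then, for every large $i$, there are $N\in\mathbb{N}$, a projection $e\in M_{N}$ of normalized trace $1-1/m$, and $v\in A\otimes M_{N}$ such that
\[
v^{*}v=q_{i}\otimes e,\qquad
\|(a\otimes1)v-v(\theta_{i}(a)\otimes e)\|<\epsilon\quad(a\in\F).
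\]
\end{nprop}

\begin{nproof}
Put $\kappa=1/(4m)$, and choose $0<\eta\le\kappa$ with $30\sqrt{\eta}<\kappa^{3}\epsilon$. For large $i$, take $x_{1},\ldots,x_{r}\in Aq_{i}$ satisfying \eqref{three}. Let $e_{st}$ be the matrix units of $M_{m}$, put $e'=1_{m}-e_{mm}$, and consider the elements
\[
b_{kst}=m^{-1/2}\,x_{k}\otimes e_{st},\qquad 1\le k\le r,\quad 1\le s\le m,\quad 1\le t\le m-1.
\]
They satisfy $b_{kst}=b_{kst}(q_{i}\otimes e')$ and
\begin{align*}
\textstyle\sum b_{kst}^{*}b_{kst}
&=\textstyle\big(\sum_{k}x_{k}^{*}x_{k}\big)\otimes e'\ \ge\ (1-\kappa)\,q_{i}\otimes e',\\
\textstyle\sum b_{kst}b_{kst}^{*}
&=\textstyle(1-4\kappa)\big(\sum_{k}x_{k}x_{k}^{*}\big)\otimes1_{m}\ \le\ (1-3\kappa)\,1.
\end{align*}
Note that $\sqrt{1-\kappa}-\sqrt{1-3\kappa}>\kappa$, and that the first sum has norm at most $1+\eta$. For each $a\in\F$, the same computation applies to the elements
\[
(a\otimes1)b_{kst}-b_{kst}(\theta_{i}(a)\otimes e')=m^{-1/2}\,(ax_{k}-x_{k}\theta_{i}(a))\otimes e_{st}.
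\]
For these, both sums have norm at most $\eta$, by the last inequality of \eqref{three}.

Apply Theorem~\ref{HT} in $A\otimes M_{m}$ to these $1+|\F|$ families, with the same random matrices $g_{kst}^{(n)}$. Almost surely all the conclusions hold together. Fix such a sample and a large $n$, and put
\[
N=mn,\quad e=e'\otimes1_{n},\quad P=q_{i}\otimes e,\quad T_{a}=\theta_{i}(a)\otimes e.
\]
Then $w=\sum b_{kst}\otimes g_{kst}^{(n)}\in A\otimes M_{N}$ satisfies
\[
w=wP,\qquad\kappa^{2}P\le w^{*}w\le9P,\qquad
\|(a\otimes1)w-wT_{a}\|\le3\sqrt{\eta}\quad(a\in\F).
\]

The element $H=w^{*}w$ is invertible in $P(A\otimes M_{N})P$, so $v=wH^{-1/2}$ satisfies $v^{*}v=P$. Since $a$ and $T_{a}$ are self-adjoint,
\[
HT_{a}-T_{a}H=w^{*}\big(wT_{a}-(a\otimes1)w\big)+\big((a\otimes1)w-wT_{a}\big)^{*}w
\]
has norm at most $18\sqrt{\eta}$. The formula $H^{-1/2}=\frac{2}{\pi}\int_{0}^{\infty}(H+\lambda^{2}P)^{-1}\,d\lambda$ now gives
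\[
\|[H^{-1/2},T_{a}]\|\le\frac{2}{\pi}\int_{0}^{\infty}\frac{18\sqrt{\eta}}{(\kappa^{2}+\lambda^{2})^{2}}\,d\lambda=\frac{9\sqrt{\eta}}{\kappa^{3}}.
\]
Hence $\|(a\otimes1)v-vT_{a}\|\le3\sqrt{\eta}/\kappa+27\sqrt{\eta}/\kappa^{3}<\epsilon$.
\end{nproof}
\en

\bn
\label{main}
Finite nuclear dimension implies nuclearity, so the following contains \cite[Theorem~2.2]{Win:crossed}. Of the conditions imposed there on $\mathcal{S}$, only closure under matrix amplification is retained.

\smallskip
\begin{ntheorem}
Let $\mathcal{S}$ be a class of unital $\Cs$-algebras such that $B\otimes M_{l}\in\mathcal{S}$ whenever $B\in\mathcal{S}$ and $l\in\mathbb{N}$. Let $A$ be a separable, simple, unital, nuclear $\Cs$-algebra with $T(A)\neq\emptyset$. Suppose that there are algebras $B_{i}\in\mathcal{S}$, c.p.c.\ maps $\sigma_{i}:A\to B_{i}$ and embeddings $\varrho_{i}:B_{i}\to A$, $i\in\mathbb{N}$, such that
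\begin{enumerate}
\item the $\sigma_{i}$ induce a unital $^{*}$-homomorphism $A\to\prod_{i}B_{i}/\bigoplus_{i}B_{i}$,
\item $\sup_{\tau\in T(A)}|\tau(\varrho_{i}\sigma_{i}(a)-a)|\to0$ for every $a\in A$.
\end{enumerate}

Then, $A\otimes\Q$ is TA$\mathcal{S}$.
\end{ntheorem}

\begin{nproof}
The maps $\theta_{i}=\varrho_{i}\sigma_{i}$ and the projections $q_{i}=\varrho_{i}(1_{B_{i}})$ satisfy the hypotheses of Proposition~\ref{family}. Moreover, $\tau(q_{i})\to1$ uniformly on $T(A)$.

Let $\mathcal{G}$, $\epsilon$ and $c$ be as in \ref{TAS}, for $D=A\otimes\Q$. By density and linearity, we may write $\Q=M_{l}\otimes\Q'$ with $\Q'\cong\Q$ and assume that $\mathcal{G}$ consists of elements $a\otimes y\otimes1$, where $y$ is a matrix unit of $M_{l}$ and $a$ belongs to a finite set $\F\subset A$ of self-adjoint contractions. By simplicity and compactness of $T(A)$, there is $m\ge2$ with $2/m<\tau(c)$ for all $\tau\in T(A)$.

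Take $i$ so large that $\tau(q_{i})>1-1/m$ for all $\tau$, and that Proposition~\ref{isometry}, applied with $\epsilon/2$, provides $N$, $e$ and $v$. Embed $M_{N}$ unitally in $\Q'$, so that $v\in A\otimes1_{l}\otimes\Q'$ commutes with $1\otimes M_{l}\otimes1$. Put
\[
p=vv^{*},\qquad B=v\big(\varrho_{i}(B_{i})\otimes M_{l}\otimes e\big)v^{*}.
\]
Then $B\cong B_{i}\otimes M_{l}$ belongs to $\mathcal{S}$ and has unit $p$.

For $g=a\otimes y\otimes1\in\mathcal{G}$, put $g'=\theta_{i}(a)\otimes y\otimes e$. We have $\|gv-vg'\|<\epsilon/2$ and $\|g^{*}v-v(g')^{*}\|<\epsilon/2$. So $gp$, $pg$ and $pgp$ all lie within $\epsilon/2$ of $vg'v^{*}\in B$, which proves \ref{TAS}(i) and (ii). Finally,
\[
\tau(1-p)=1-(1-1/m)\,\tau(q_{i})<2/m<\tau(c),\qquad\tau\in T(A),
\]
and \ref{TAS}(iii) follows from Theorem~\ref{TAS}.
\end{nproof}
\en

\section{Quasidiagonal traces and $\mathbb{Z}^{d}$-actions}
\label{section4}

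\noindent
For completeness we deduce the results of \cite[Section~3]{Win:crossed}. The argument follows the one given there, with a theorem of Lazar and Lindenstrauss replacing compactness of the extreme boundary of $T(A)$. It is known that compactness can be dispensed with in this way, cf.\ \cite{EGLN}.

\bn
\label{QD}
A tracial state $\tau$ on a separable, unital $\Cs$-algebra $A$ is \emph{quasidiagonal} if there are asymptotically multiplicative unital completely positive maps $\alpha_{i}:A\to M_{r_{i}}$ with $\mathrm{tr}\circ\alpha_{i}\to\tau$ pointwise.

We use the following fact from \cite[Section~5]{LazLin}. Let $K$ be a metrizable Choquet simplex, and let a finite subset of $\Aff(K)$ and $\epsilon>0$ be given. Then there are finitely many extreme points $\tau_{\lambda}\in K$ and functions $h_{\lambda}\in\Aff(K)_{+}$ with sum $1$ such that $\|f-\sum_{\lambda}f(\tau_{\lambda})h_{\lambda}\|<\epsilon$ for every $f$ in the given set.

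\smallskip
\begin{ntheorem}
Let $A$ be separable, simple, unital and nuclear, with $T(A)\neq\emptyset$. Suppose that $\mathrm{K}_{0}(A)$ separates the tracial states and that the extremal tracial states are quasidiagonal.

Then, $A\otimes\Q$ is TAF.
\end{ntheorem}

\begin{nproof}
The hypotheses pass to $D=A\otimes\Q$. Fix a finite set $\F\subset D$ of self-adjoint contractions and $\epsilon>0$. Choose $\tau_{\lambda}$ and $h_{\lambda}$ as above for the functions $\tau\mapsto\tau(a)$, $a\in\F$, on $T(D)$. Then choose unital completely positive maps $\alpha_{\lambda}:D\to M_{r_{\lambda}}$ which are multiplicative within $\epsilon$ on $\F$ and satisfy $|\mathrm{tr}(\alpha_{\lambda}(a))-\tau_{\lambda}(a)|<\epsilon$ for $a\in\F$.

The image of $\mathrm{K}_{0}(D)$ in $\Aff(T(D))$ is a rational subspace which contains $1$ and separates points, so it is dense. Hence there are $g_{\lambda}\in\mathrm{K}_{0}(D)$ such that, for all $\tau\in T(D)$,
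\[
\textstyle
\tau(g_{\lambda})>0,\qquad\sum_{\lambda}r_{\lambda}\tau(g_{\lambda})<1,\qquad
\sum_{\lambda}|r_{\lambda}\tau(g_{\lambda})-h_{\lambda}(\tau)|<\epsilon.
\]
By Theorem~\ref{TAS}, each $g_{\lambda}$ is the class of a nonzero projection $f_{\lambda}$, and $\bigoplus_{\lambda}f_{\lambda}^{\oplus r_{\lambda}}$ is equivalent to a projection in $D$. This gives an embedding $\varrho:\bigoplus_{\lambda}M_{r_{\lambda}}\to D$ with
\[
\textstyle
\tau(\varrho((b_{\lambda})_{\lambda}))=\sum_{\lambda}r_{\lambda}\tau(g_{\lambda})\,\mathrm{tr}(b_{\lambda}).
\]
For $\sigma=\bigoplus_{\lambda}\alpha_{\lambda}$ we obtain $|\tau(\varrho\sigma(a)-a)|<3\epsilon$ for all $a\in\F$ and $\tau\in T(D)$. Letting $\F$ grow and $\epsilon$ shrink, we see that Theorem~\ref{main} applies to $D$. Thus $D\cong D\otimes\Q$ is TAF.
\end{nproof}
\en

\bn
\begin{ncor}
Let $\mathbb{Z}^{d}$ act freely and minimally on a finite dimensional compact metrizable space $X$, and suppose that the $\mathrm{K}_{0}$-group of $A=\mathcal{C}(X)\rtimes\mathbb{Z}^{d}$ separates its tracial states.

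Then, $A\otimes\Q$ is TAF, and $(\mathrm{K}_{0}(A),\mathrm{K}_{0}(A)_{+},[1_{A}],\mathrm{K}_{1}(A))$ is a complete invariant for such crossed products.
\end{ncor}

\begin{nproof}
The algebra $A$ is separable, simple, unital and nuclear; it has a trace and satisfies the UCT. By \cite[Theorem~9.3 and its proof]{Lin:AF}, every tracial state of $A$ factors through a unital embedding into a simple monotracial AF algebra, and so it is quasidiagonal. Theorem~\ref{QD} gives the first assertion.

The second follows as in \cite{Win:crossed}. The algebra $A$ has finite nuclear dimension by \cite{Sza}, so it is $\mathcal{Z}$-stable by \cite{Win:pure}. Separable, simple, unital, nuclear, $\mathcal{Z}$-stable algebras which satisfy the UCT and are rationally TAF are classified by the stated invariant, by \cite{Win:localizing,LinNiu}.
\end{nproof}
\en

\begin{thebibliography}{99}

\bibitem{BBSTWW}
J.~Bosa, N.~P. Brown, Y.~Sato, A.~Tikuisis, S.~White, and W.~Winter, \emph{Covering dimension of $\Cs$-algebras and 2-coloured classification}, Mem. Amer. Math. Soc. \textbf{257} (2019), no.~1233.

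\bibitem{CETW}
J.~Castillejos, S.~Evington, A.~Tikuisis, and S.~White, \emph{Uniform property $\Gamma$}, Int. Math. Res. Not. IMRN (2022), 9864--9908; arXiv:1912.04207.

\bibitem{CETWW}
J.~Castillejos, S.~Evington, A.~Tikuisis, S.~White, and W.~Winter, \emph{Nuclear dimension of simple $\Cs$-algebras}, Invent. Math. \textbf{224} (2021), 245--290.

\bibitem{CGNN}
A.~Ciuperca, T.~Giordano, P.~W. Ng, and Z.~Niu, \emph{Amenability and uniqueness}, Adv. Math. \textbf{240} (2013), 325--345.

\bibitem{Con}
A.~Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem{EGLN}
G.~A. Elliott, G.~Gong, H.~Lin, and Z.~Niu, \emph{On the classification of simple amenable $\Cs$-algebras with finite decomposition rank, II}, arXiv:1507.03437.

\bibitem{EllNiu}
G.~A. Elliott and Z.~Niu, \emph{On tracial approximation}, J. Funct. Anal. \textbf{254} (2008), 396--440.

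\bibitem{Gabe}
J.~Gabe, \emph{A new proof of Kirchberg's $\mathcal{O}_{2}$-stable classification}, J. Reine Angew. Math. \textbf{761} (2020), 247--289.

\bibitem{Haa:injective}
U.~Haagerup, \emph{A new proof of the equivalence of injectivity and hyperfiniteness for factors on a separable Hilbert space}, J. Funct. Anal. \textbf{62} (1985), 160--201.

\bibitem{Haa:quasitraces}
U.~Haagerup, \emph{Quasitraces on exact $\Cs$-algebras are traces}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{36} (2014), 67--92.

\bibitem{HT1}
U.~Haagerup and S.~Thorbj{\o}rnsen, \emph{Random matrices and $\mathrm{K}$-theory for exact $\Cs$-algebras}, Doc. Math. \textbf{4} (1999), 341--450.

\bibitem{HT2}
U.~Haagerup and S.~Thorbj{\o}rnsen, \emph{A new application of random matrices: $\mathrm{Ext}(\Cs_{\mathrm{red}}(F_{2}))$ is not a group}, Ann. of Math. (2) \textbf{162} (2005), 711--775.

\bibitem{KirRor}
E.~Kirchberg and M.~R{\o}rdam, \emph{Purely infinite $\Cs$-algebras: ideal-preserving zero homotopies}, Geom. Funct. Anal. \textbf{15} (2005), 377--415.

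\bibitem{LazLin}
A.~J. Lazar and J.~Lindenstrauss, \emph{Banach spaces whose duals are $L_{1}$ spaces and their representing matrices}, Acta Math. \textbf{126} (1971), 165--193.

\bibitem{Lin:TAF}
H.~Lin, \emph{Tracially AF $\Cs$-algebras}, Trans. Amer. Math. Soc. \textbf{353} (2001), 693--722.

\bibitem{Lin:AF}
H.~Lin, \emph{AF-embeddings of the crossed products of AH-algebras by finitely generated abelian groups}, Int. Math. Res. Pap. IMRP (2008), Art. ID rpn007.

\bibitem{LinNiu}
H.~Lin and Z.~Niu, \emph{Lifting $\mathrm{KK}$-elements, asymptotic unitary equivalence and classification of simple $\Cs$-algebras}, Adv. Math. \textbf{219} (2008), 1729--1769.

\bibitem{MatSat}
H.~Matui and Y.~Sato, \emph{Decomposition rank of UHF-absorbing $\Cs$-algebras}, Duke Math. J. \textbf{163} (2014), 2687--2708.

\bibitem{Oza:Dixmier}
N.~Ozawa, \emph{Dixmier approximation and symmetric amenability for $\Cs$-algebras}, J. Math. Sci. Univ. Tokyo \textbf{20} (2013), 349--374.

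\bibitem{Oza:unitary}
N.~Ozawa, \emph{Amenability for unitary groups of simple monotracial $\Cs$-algebras}, arXiv:2307.08267.

\bibitem{Ror:UHFII}
M.~R{\o}rdam, \emph{On the structure of simple $\Cs$-algebras tensored with a UHF-algebra, II}, J. Funct. Anal. \textbf{107} (1992), 255--269.

\bibitem{StrWin}
K.~R. Strung and W.~Winter, \emph{UHF-slicing and classification of nuclear $\Cs$-algebras}, J. Topol. Anal. \textbf{6} (2014), 465--540.

\bibitem{Sza}
G.~Szab\'o, \emph{The Rokhlin dimension of topological $\mathbb{Z}^{m}$-actions}, Proc. Lond. Math. Soc. (3) \textbf{110} (2015), 673--694.

\bibitem{Tak}
M.~Takesaki, \emph{Theory of Operator Algebras III}, Springer, Berlin, 2003.

\bibitem{Win:pure}
W.~Winter, \emph{Nuclear dimension and $\mathcal{Z}$-stability of pure $\Cs$-algebras}, Invent. Math. \textbf{187} (2012), 259--342.

\bibitem{Win:localizing}
W.~Winter, \emph{Localizing the Elliott conjecture at strongly self-absorbing $\Cs$-algebras}, with an appendix by H.~Lin, J. Reine Angew. Math. \textbf{692} (2014), 193--231.

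\bibitem{Win:crossed}
W.~Winter, \emph{Classifying crossed product $\Cs$-algebras}, Amer. J. Math. \textbf{138} (2016), 793--820.

\end{thebibliography}

\end{document}
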